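\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb H}
\newcommand{\U}{\mathscr U}
\newcommand{\PP}{\mathcal P}
\newcommand{\tile}{\mathfrak T}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\cent}{cent}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[The quaternionic Cauchy--Szeg\H{o} projection]
{Short proofs of the basic theorems on the quaternionic Cauchy--Szeg\H{o} projection and their applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chang, Duong, Li, Wang and Wu proved regularity estimates and lower bounds for the Cauchy--Szeg\H{o} kernel of the quaternionic Siegel upper half space. They deduced an atomic decomposition of the regular Hardy space $H^p$ for $2/3<p\le1$, and a description of the Schatten class commutators. We give shorter proofs of these theorems in their full ranges. The kernel estimates follow from homogeneity and the positivity of Fej\'er's kernel, which also gives an explicit lower bound. The atomic decomposition is reduced to the real-variable one by a Poisson integral and Taylor's formula in the first variable, with no heat kernel. The commutator theorem follows by splitting an operator into a bounded part and a Hilbert--Schmidt part.
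\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Regular functions of several quaternionic variables are a counterpart of holomorphic functions. They do not form an algebra, so many arguments of complex analysis have to be replaced. For the Siegel upper half space, Chang, Markina and Wang \cite{CMW} found the Cauchy--Szeg\H{o} kernel. Chang, Duong, Li, Wang and Wu showed in \cite{C1} that it is a Calder\'on--Zygmund kernel. In \cite{C2} they proved three finer theorems about it, which are their main results, and gave two applications. The aim of this paper is to simplify the proofs of both the main results and the applications. No result of \cite{C1,C2} is used.

Let $n\ge2$, and let $e_0=1,e_1,e_2,e_3$ be the standard basis of $\HH$. An $\HH$-valued $C^1$ function $F$ on
\[
\mathcal U=\{(q_1,q')\in\HH\times\HH^{n-1}:\re q_1>|q'|^2\}
\]
is \emph{regular} if $\sum_{j=0}^3e_j\partial_jF=0$ in each of the $n$ quaternionic variables. It is then harmonic in each of them. The boundary of $\mathcal U$ is the quaternionic Heisenberg group $G=\mathscr H^{n-1}=\im\HH\times\HH^{n-1}$, of homogeneous dimension $Q=4n+2$. We identify $\U=\mathbb R_+\times G$ with $\mathcal U$ by the volume preserving map
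\begin{equation}\label{flat}
(t,\tau,y)\longmapsto(t+|y|^2+\tau,\,y).
\end{equation}
Write $F_t=F(t,\cdot)$. The space $H^p(\U)$ is the set of regular $F$ with $\|F\|_{H^p}=\sup_{t>0}\|F_t\|_{L^p(G)}<\infty$. The Cauchy--Szeg\H{o} projection is
\[
\PP f(t,g)=\int_GK((t,g),h)f(h)\,dh,\qquad K((t,g),h)=k_t(h^{-1}g),
\]
where, with a real constant $c=c_{n-1}\neq0$ and $x=\re\sigma$,
\begin{equation}\label{kernel}
k_t(\tau,y)=s(t+|y|^2+\tau),\qquad
s(\sigma)=c\,\frac{\partial^{2n-2}}{\partial x^{2n-2}}\frac{\bar\sigma}{|\sigma|^4}.
\end{equation}
The boundary kernel is $K=k_0$, and $K(g,h)=K(h^{-1}g)$. The remaining notation is fixed in Section 2.

\subsection{Statement of main results}
The theorems are numbered as in \cite{C2}.

\medskip\noindent Part 1. Regularity of the kernel.

\begin{thm}\label{main1}
For every multi-index $I$, all $t\ge0$ and all $g,h\in G$ with $\sqrt t+d(g,h)>0$,
\begin{equation}\label{reg}
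|Y_h^IK((t,g),h)|\le C_I\big(\sqrt t+d(g,h)\big)^{-Q-d(I)}.
\end{equation}
In particular, $|Y^IK((1,0),h)|\le C_I(1+\|h\|)^{-Q-d(I)}$.
\end{thm}

\begin{prop}\label{atoms}
Let $0<p<\infty$. Every $(p,\infty,\alpha)$-atom $a$ on $G$ satisfies $\|\PP a\|_{H^p}\le C_{p,n,\alpha}$.
\end{prop}

In \cite{C2}, Theorem \ref{main1} is proved by an induction that tracks the derivatives as rational functions. Once $t$ is allowed to scale along with the group variable, no derivative has to be computed.

\medskip\noindent Part 2. Lower bounds for the kernel.

\begin{thm}\label{main2}
The kernel $K$ has no zero in $G\setminus\{0\}$. In fact,
\[
\tfrac12|c|\,(2n-1)!\le\|g\|^{Q}|K(g)|\le\tfrac12|c|\,(2n)!\qquad(g\ne0).
\]
\end{thm}

\begin{thm}\label{main3}
There are an integer $\mathfrak a_0\ge1$ and constants $3\le\mathfrak a_1\le\mathfrak a_2$, $C>0$ with the following property. Each tile $T\in\tile_j$ lies in a unique $T_{\mathfrak a_0}\in\tile_{j+\mathfrak a_0}$, and there is a tile $\hat T\in\tile_j$ such that
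\begin{enumerate}
\item[(a)] $\hat T\subset T_{\mathfrak a_0}$;
\item[(b)] $\mathfrak a_12^j\le d(\cent T,\cent\hat T)\le\mathfrak a_22^j$;
\item[(c)] one of the four real components of $K(g,h)$ has constant sign, and modulus at least $C2^{-jQ}$, on $T\times\hat T$.
\end{enumerate}
\end{thm}

The proof of non-vanishing in \cite{C2} rotates $\sigma$ into a fixed complex line, sums an explicit formula from \cite{C1}, and distinguishes cases. We apply Leibniz's rule once and recognise Fej\'er's kernel. Theorem \ref{main3} then follows by continuity, as in \cite{C2,FLL}, with $\hat T$ located by a comparison of volumes.

\subsection{Applications of the main results}

\subsubsection{\textbf{The regular Hardy space}}
The approach of \cite{C2} starts from the following equation.

\begin{thm}\label{heat}
Every regular function on $\U$ satisfies $\sum_{j=1}^{4n-4}Y_j^2F=8(n-1)\partial_tF$.
\end{thm}

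We include a short proof, but do not use the result. Fix $0<p\le1$ and an integer $\alpha\ge[Q(1/p-1)]$. Let $H^p_{at}(\U)$ be the set of sums $\sum_j(\PP a_j)\lambda_j$, where the $a_j$ are $(p,\infty,\alpha)$-atoms, $\lambda_j\in\HH$ and $\sum|\lambda_j|^p<\infty$. Its quasi-norm is the infimum of $(\sum|\lambda_j|^p)^{1/p}$ over all representations.

\begin{thm}\label{hardy}
If $2/3<p\le1$, then $H^p(\U)=H^p_{at}(\U)$, with equivalent quasi-norms.
\end{thm}

Like the proof in \cite{C2}, ours ends in the real-variable atomic decomposition of Folland and Stein \cite{FoSt}. The work is to produce a boundary value to which it applies, and to pass $\PP$ through the resulting series. For this, \cite{C2} uses representations of $\mathrm{Spin}(4)$, heat kernel estimates, two parabolic maximum principle arguments, the heat characterisation of $H^p(G)$, a Calder\'on--Zygmund decomposition and weak compactness. The later work \cite{WW} on products of complex Siegel half spaces also goes through the heat equation.

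We need none of these tools. With $y$ fixed, $F$ is a function on the flat half space $\mathbb R^4_+$, where the argument of Stein and Weiss \cite{SW60} bounds $\sup_t|F_t|$. Taylor's formula in $t$ then gives one identity, \eqref{bv}, which defines the boundary value, bounds its grand maximal function, and lets us pair it with the kernel. Such slices were used for $p=2$ in \cite{CMW}. The use of a sub-mean value inequality with a small exponent is due to Fefferman and Stein \cite{FeSt}. For holomorphic functions on bounded domains, atomic decompositions were obtained from direct estimates of the grand maximal function in \cite{KL,GP,BG}, and we borrow the idea of integrating by parts from that setting.

\subsubsection{\textbf{Singular values of commutators}}
Here $\PP$ also denotes the projection on $L^2(G)$ obtained as $t\to0$, and $S^p$ is the Schatten class. The Besov space $B^{Q/p}_{p,p}(G)$ is defined by the finiteness of
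\begin{equation}\label{besov}
\|b\|_{B^{Q/p}_{p,p}}^p=\iint\frac{|b(g)-b(h)|^p}{d(g,h)^{2Q}}\,dg\,dh
=\int_G\frac{\|b(\cdot\,h)-b\|_p^p}{\|h\|^{2Q}}\,dh .
\end{equation}

\begin{thm}\label{schatten}
Let $b\in L^1_{\rm loc}(G)$ be real-valued.
\begin{enumerate}
\item If $Q<p<\infty$, then $[b,\PP]\in S^p$ if and only if $b\in B^{Q/p}_{p,p}(G)$.
\item If $0<p\le Q$, then $[b,\PP]\in S^p$ if and only if $b$ is constant almost everywhere.
\end{enumerate}
\end{thm}

Two conventions should be noted. That $b$ is real is implicit in \cite{C2}, since a non-real constant does not commute with $K$. Also, \cite{C2} prints the increment in \eqref{besov} on the left. We put it on the right, as the left-invariant distance and kernel require, in agreement with \cite{H1}.

The proof in \cite{C2} refers to Fan, Lacey and Li \cite{FLL}, and Theorem \ref{schatten} now has very general versions \cite{LXY,H1,H2}. The short known route to sufficiency is that of Janson and Wolff \cite{JW}, through a mixed-norm Schatten inequality and interpolation. Necessity in \cite{FLL} uses Haar bases and the nearly weakly orthogonal sequences of \cite{RS}. Part (2) uses mollification and Taylor expansion in \cite{C2}, and a Poincar\'e inequality in \cite{H1}. We keep the median method of \cite{LOR,FLL} and the oscillation sums of \cite{RS,H1}. The other tools are replaced by a splitting into a bounded and a Hilbert--Schmidt part, in the manner of Marcinkiewicz and Cwikel \cite{Cw} (compare \cite{H2}), and by the familiar subadditivity of a modulus of continuity.

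\medskip
Section 2 fixes notation and states the results that we quote. Section 3 proves Theorems \ref{main1}--\ref{main3} and Proposition \ref{atoms}. Sections 4 and 5 treat the Hardy space, and Section 6 treats commutators.

\section{The flat model and the quoted results}

With $\langle y,y'\rangle=\sum_l\bar y_ly'_l$, the product, dilations and norm of $G$ are
\begin{gather*}
(\tau,y)(\tau',y')=(\tau+\tau'+2\im\langle y,y'\rangle,\ y+y'),\\
\delta_r(\tau,y)=(r^2\tau,ry),\qquad\|(\tau,y)\|=(|y|^4+|\tau|^2)^{1/4}.
\end{gather*}
The function $d(g,h)=\|h^{-1}g\|$ is a metric. Lebesgue measure is bi-invariant, and $|B(g,r)|=r^Q|B(0,1)|$. We write $M$ for the Hardy--Littlewood maximal operator of $G$.

Let $Y_1,\dots,Y_{4n-4}$ be the left-invariant fields equal at $0$ to the coordinate derivatives in $y$. Let $Y_{4n-4+i}=T_i=\partial/\partial\tau_i$ for $i=1,2,3$; these three fields are bi-invariant. The homogeneous degree $d(I)$ of the monomial $Y^I$ counts each $T_i$ twice. A \emph{$(p,\infty,\alpha)$-atom}, where $\alpha\ge[Q(1/p-1)]$, is a function $a:G\to\HH$ that is supported in a ball $B$, is bounded by $|B|^{-1/p}$, and is orthogonal to the polynomials of homogeneous degree at most $\alpha$. Implicit constants depend only on $n,p,\alpha$ unless stated otherwise.

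Apart from textbook analysis, we use the following four results. All four are also used in \cite{C2}.

\smallskip\noindent\textbf{(A) The $L^2$ theory} \cite{CMW}.
If $F$ is regular, so is $(t,h)\mapsto F(r^2t,g\,\delta_rh)$ for $g\in G$ and $r>0$. If $F\in H^2(\U)$, then $F_t\to F^b$ in $L^2$ as $t\to0$, with $\|F^b\|_2=\|F\|_{H^2}$ and $F=\PP F^b$. If $f\in L^2(G)$, then $\PP f\in H^2(\U)$, and $f\mapsto(\PP f)^b$ is an orthogonal projection. In particular, $\PP_tf:=(\PP f)_t$ satisfies $\|\PP_tf\|_2\le\|f\|_2$.

\smallskip\noindent\textbf{(B) Taylor's inequality} \cite[Corollary 1.44]{FoSt}.
For $\alpha\ge0$ there is $\Lambda\ge1$ with the following property. If $\psi$ is smooth, then on $B(g,r)$ it differs from a polynomial of homogeneous degree at most $\alpha$ by at most $Cr^{\alpha+1}\max_{d(I)=\alpha+1}\sup_{B(g,\Lambda r)}|Y^I\psi|$. Hence an atom on $B(g,r)$ satisfies
\begin{equation}\label{pair}
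\Big|\int\psi a\Big|\lesssim r^{\alpha+1-Q(1/p-1)}\max_{d(I)=\alpha+1}\ \sup_{B(g,\Lambda r)}|Y^I\psi| .
\end{equation}
The exponent of $r$ is positive.

\smallskip\noindent\textbf{(C) The real-variable atomic decomposition} \cite[Chapter 3; see Theorem 3.30]{FoSt}.
For a real Schwartz function $\phi$, put $\phi_r=r^{-Q}\phi\circ\delta_{1/r}$ and
\[
\|\phi\|_{(N)}=\sup_{|I|\le N,\ h\in G}(1+\|h\|)^{(N+1)(Q+1)}|\widetilde Y^I\phi(h)|,
\]
where $\widetilde Y_j$ is the right-invariant counterpart of $Y_j$. Put
\[
M_{(N)}f(g)=\sup\{|f*\phi_r(g')|:\ \|\phi\|_{(N)}\le1,\ d(g,g')<r\},
\]
where $f*\phi(g')$ is $f$ applied to $h\mapsto\phi(h^{-1}g')$. Let $0<p\le1$ and fix an integer $N>Q(1/p-1)$. If $f\in\mathcal S'(G)$ and $M_{(N)}f\in L^p$, then $f=\sum a_j\lambda_j$ in $\mathcal S'$, with $(p,\infty,\alpha)$-atoms $a_j$ and $\sum|\lambda_j|^p\lesssim\|M_{(N)}f\|_p^p$. For $\HH$-valued $f$ this is applied to the four components.

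\smallskip\noindent\textbf{(D) Tiles} \cite{Str}.
There is a bounded set $T_o\subset G$ of measure $1$ whose left translates by the integer lattice partition $G$, and $\delta_2T_o$ is a union of such translates. Their images under $\delta_{2^j}$ form $\tile_j$. The point $\cent T\in T$ is the image of a fixed point of $T_o$. Thus the $\tile_j$ are nested partitions into sets of measure $2^{jQ}$ and diameter at most $\ell2^j$, for a constant $\ell\ge1$. Tiles occur only in Theorem \ref{main3}.

\section{Proofs of main results}

\subsection{Proof of Theorem \ref{main1}}
By left invariance we may take $g=0$. For $h=(\tau,y)$ put
\[
\Phi(t,h)=K((t,0),h)=s(t+|y|^2-\tau).
\]
The function $s$ is smooth on $\HH\setminus\{0\}$ and homogeneous of degree $-2n-1=-Q/2$. Hence $\Phi$ is smooth near the compact set $\Sigma=\{t\ge0,\ \sqrt t+\|h\|=1\}$, and $\Phi(r^2t,\delta_rh)=r^{-Q}\Phi(t,h)$. Differentiating gives
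\[
(Y^I\Phi)(r^2t,\delta_rh)=r^{-Q-d(I)}(Y^I\Phi)(t,h).
\]
So \eqref{reg} holds with $C_I=\max_\Sigma|Y^I\Phi|$. \qed

\subsection{Proof of Proposition \ref{atoms}}
Let $p\le1$. If $a$ is an atom on $B(g_0,r)$, then $\tilde a=r^{Q/p}a(g_0\delta_r\,\cdot)$ is an atom on $B(0,1)$, and $\|\PP_ta\|_p=\|\PP_{t/r^2}\tilde a\|_p$. So we may assume that the ball is $B(0,1)$. H\"older's inequality and (A) give
\[
\int_{B(0,2\Lambda)}|\PP_ta|^p\lesssim\|a\|_2^p\lesssim1.
\]
For $\|g\|\ge2\Lambda$, \eqref{pair} and \eqref{reg} give $|\PP_ta(g)|\lesssim\|g\|^{-Q-\alpha-1}$, uniformly in $t$. Since $p(Q+\alpha+1)>Q$, the claim follows.

Let $p>1$. As $k_t(g^{-1})=\overline{k_t(g)}$, the estimate \eqref{reg} holds in both variables. By (A) and the Calder\'on--Zygmund theorem, the $\PP_t$ are uniformly bounded on $L^p$. Since $\|a\|_p\le1$, we are done. \qed

\subsection{Proof of Theorem \ref{main2}}
Let $m=2n-2$ and $\sigma\ne0$. The real translates of $\sigma$ lie in a subfield of $\HH$ isomorphic to $\mathbb C$, in which $\bar\sigma/|\sigma|^4=\sigma^{-2}\bar\sigma^{-1}$. Since $m$ is even, Leibniz's rule gives
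\[
s(\sigma)=c\sum_{j=0}^m\binom mj\frac{(m-j+1)!}{\sigma^{m-j+2}}\,\frac{j!}{\bar\sigma^{j+1}}
=\frac{c\,m!}{\sigma^{m+2}\bar\sigma}\sum_{j=0}^m(m+1-j)w^j,\qquad w=\sigma/\bar\sigma .
\]
Here $|w|=1$, and expanding the square gives Fej\'er's identity
\[
2\re\sum_{j=0}^m(m+1-j)w^j=m+1+\Big|\sum_{j=0}^mw^j\Big|^2 .
\]
The modulus of $\sum(m+1-j)w^j$ is therefore at least $(m+1)/2$. It is at most $(m+1)(m+2)/2$ by the triangle inequality. For $g=(\tau,y)$ take $\sigma=|y|^2+\tau$, so that $|\sigma|^{m+3}=\|g\|^Q$. \qed

\subsection{Proof of Theorem \ref{main3}}

\begin{lem}\label{sign}
There are $R\ge3$ and $\kappa>0$ with the following property. If $r=d(x,x')>0$, then for some real component $K_i$ of $K$ and some choice of sign,
\[
\pm K_i(g,h)\ge\kappa r^{-Q}\qquad\text{whenever }d(g,x)\le r/R\text{ and }d(h,x')\le r/R.
\]
\end{lem}

\begin{proof}
Write $g=x\,\delta_ru$, $h=x'\delta_ru'$ and $\omega=\delta_{1/r}(x'^{-1}x)$. Then $\|\omega\|=1$, $\|u\|,\|u'\|\le1/R$, and $K(g,h)=r^{-Q}K(u'^{-1}\omega u)$. Let $4\kappa$ be the minimum of $|K|$ on the unit sphere, which is positive by Theorem \ref{main2}. Some component satisfies $|K_i(\omega)|\ge2\kappa$. By uniform continuity near the sphere, $|K(u'^{-1}\omega u)-K(\omega)|\le\kappa$ if $R$ is a large enough constant.
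\end{proof}

Choose $\mathfrak a_0\ge1$ with $2^{\mathfrak a_0Q}>|B(0,(R+1)\ell)|$. The tile $T_{\mathfrak a_0}$ exists and is unique because the partitions are nested. Its measure is too large for it to lie in $B(\cent T,(R+1)\ell2^j)$. Take a point of $T_{\mathfrak a_0}$ outside this ball, and let $\hat T\in\tile_j$ contain it. Then $\hat T\subset T_{\mathfrak a_0}$ and
\[
R\ell\,2^j\le d(\cent T,\cent\hat T)\le\ell\,2^{\mathfrak a_0}2^j .
\]
This proves (a) and (b). Lemma \ref{sign}, applied to the two centres, gives (c). \qed

\section{Regular functions and Poisson integrals on slices}

\subsection{Subharmonicity}
The next lemma is due to Stein and Weiss \cite{SW68}. We give a direct proof.

\begin{lem}\label{sub}
If $F$ is regular, then $|F|^{2/3}$ is subharmonic in each quaternionic variable, and on $\mathcal U\subset\mathbb R^{4n}$.
\end{lem}

\begin{proof}
Let $L:\HH\to\HH$ be the real differential of $F$ in one variable, and let $\nabla,\Delta$ refer to that variable. The sum $\sum_je_jL(e_j)=0$ is the trace of a bilinear map, so it is unchanged if $(e_j)$ is replaced by the orthonormal basis $(\xi e_j)$, where $|\xi|=1$. Hence
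\[
|L\xi|^2\le\Big(\sum_{j=1}^3|L(\xi e_j)|\Big)^2\le3\big(|\nabla F|^2-|L\xi|^2\big).
\]
Thus $|\nabla|F||^2\le\frac34|\nabla F|^2$ where $F\ne0$. Since $\Delta F=0$, at such points
\[
\Delta|F|^{2/3}=\tfrac23|F|^{-4/3}\Big(|\nabla F|^2-\tfrac43|\nabla|F||^2\Big)\ge0 .
\]
Summing over the variables gives the same inequality in $\mathbb R^{4n}$. At a zero of $F$ the sub-mean value property is trivial.
\end{proof}

The set $(\frac12,2)\times B(0,1)$ corresponds under \eqref{flat} to a neighbourhood of the point $(1,0)\in\mathcal U$. Apply the sub-mean value inequality on a Euclidean ball in this neighbourhood, and then translate and dilate using (A). This gives, for every regular $F$,
\begin{equation}\label{mean}
|F(t,g)|^{2/3}\lesssim t^{-1-Q/2}\int_{t/2}^{2t}\int_{B(g,\sqrt t)}|F(t',h)|^{2/3}\,dh\,dt'.
\end{equation}
By H\"older's inequality,
\begin{equation}\label{sup}
\|F_t\|_\infty\lesssim t^{-Q/(2p)}\|F\|_{H^p}\qquad(p\ge2/3).
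\end{equation}

\subsection{The heat equation}

\begin{proof}[Proof of Theorem \ref{heat}]
By (A) it suffices to check the equation at $g=0$. Let $\tilde F$ be the function on $\mathcal U$ corresponding to $F$, so that $F(t,0,y)=\tilde F(t+|y|^2,y)$. The integral curve of $Y_j$ through $0$ is the $j$-th real coordinate axis in $y$. Therefore $Y_j^2F=\partial_{y_j}^2\tilde F+2\partial_tF$ at $(t,0)$. Sum over $j$, and use that $\tilde F$ is harmonic in $q'$.
\end{proof}

\subsection{The vertical maximal function}

\begin{lem}\label{vertical}
Let $2/3<p<\infty$ and $F\in H^p(\U)$. Then $F^+=\sup_{t>0}|F_t|$ satisfies $\|F^+\|_p\lesssim\|F\|_{H^p}$.
\end{lem}

\begin{proof}
Fix $\varepsilon>0$ and $y$. By Lemma \ref{sub} and \eqref{sup}, the function $(t,\tau)\mapsto|F(\varepsilon+t,\tau,y)|^{2/3}$ is subharmonic, bounded and continuous on the closed half space $t\ge0$ of $\mathbb R^4$. It is therefore at most the Poisson integral of its boundary values. That integral is at most the Hardy--Littlewood maximal function in $\mathbb R^3$ of those values. Since $3p/2>1$, the maximal theorem gives
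\[
\int_{\mathbb R^3}\sup_{t>\varepsilon}|F(t,\tau,y)|^p\,d\tau\lesssim\int_{\mathbb R^3}|F(\varepsilon,\tau,y)|^p\,d\tau .
\]
Integrate in $y$ and let $\varepsilon$ decrease to $0$.
\end{proof}

\section{The atomic decomposition of $H^p(\U)$: proof of Theorem \ref{hardy}}

Suppose first that $F=\sum(\PP a_j)\lambda_j\in H^p_{at}(\U)$. By Proposition \ref{atoms} and \eqref{sup}, the series converges uniformly for $t\ge\varepsilon$. Its terms are harmonic, so their derivatives converge locally uniformly and $F$ is regular. As $p\le1$,
\[
\|F_t\|_p^p\le\sum_j\|\PP_ta_j\|_p^p\,|\lambda_j|^p\lesssim\sum_j|\lambda_j|^p.
\]

For the converse, let $F\in H^p(\U)$. Let $\mathcal E$ be the space of smooth $\psi:G\to\HH$ such that every $Y^I\psi$, including $\psi$ itself, tends to $0$ at infinity. Give it the seminorms $\|Y^I\psi\|_\infty$. It contains $\mathcal S$ continuously, and it contains each $K((t,g),\cdot)$ with $t>0$ by Theorem \ref{main1}. Multiplying by dilates of a cut-off function shows that $C_c^\infty$ is dense in $\mathcal E$.

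\medskip\noindent\emph{Step 1: the boundary value.}
Since $1/p-1<1/2$, \eqref{sup} gives
\begin{equation}\label{L1}
\|F_t\|_1\le\|F_t\|_\infty^{1-p}\|F_t\|_p^p\lesssim t^{-Q/4}\|F\|_{H^p}\qquad(0<t\le1).
\end{equation}
Regularity in $q_1$ says that $\partial_tF=-\sum_{i=1}^3e_iT_iF$. Put $D\psi=-\sum_{i=1}^3(T_i\psi)e_i$. For $\psi\in C_c^\infty$, integration by parts gives $\frac d{dt}\int\psi F_t=-\int(D\psi)F_t$. So Taylor's formula at $t=1$ reads, for $0<\varepsilon<1$,
\[
\int_G\psi F_\varepsilon=\sum_{k=0}^{Q-1}\frac{(1-\varepsilon)^k}{k!}\int_G(D^k\psi)F_1
+\int_\varepsilon^1\frac{(t-\varepsilon)^{Q-1}}{(Q-1)!}\int_G(D^Q\psi)F_t\,dt .
\]
By \eqref{L1} and density, this holds for all $\psi\in\mathcal E$. By \eqref{L1} again, we may let $\varepsilon\to0$, and
\begin{equation}\label{bv}
f(\psi):=\lim_{\varepsilon\to0}\int_G\psi F_\varepsilon
=\sum_{k=0}^{Q-1}\frac1{k!}\int_G(D^k\psi)F_1+\int_0^1\frac{t^{Q-1}}{(Q-1)!}\int_G(D^Q\psi)F_t\,dt
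\end{equation}
defines a continuous functional on $\mathcal E$. In particular, $f\in\mathcal S'$.

\medskip\noindent\emph{Step 2: its grand maximal function.}
Put $v=(F^+)^{2/3}$. We claim that
\begin{equation}\label{grand}
M_{(Q)}f\lesssim(Mv)^{3/2}.
\end{equation}
Replacing $F$ by $F(r^2t,g\,\delta_rh)$ translates and dilates $f$ and $v$ in the same way. So it is enough to show that $|f(\psi)|\lesssim Mv(0)^{3/2}$ when $\psi(h)=\phi(h^{-1}g')$, $\|\phi\|_{(Q)}\le1$ and $\|g'\|<1$. As the $T_i$ are central,
\[
|D^k\psi(h)|\lesssim(1+\|h\|)^{-(Q+1)^2}\qquad(0\le k\le Q).
\]
For $t\le1$ we have $B(h,\sqrt t)\subset B(0,1+\|h\|)$, so \eqref{mean} gives
\[
|F(t,h)|\lesssim\Big(t^{-Q/2}\int_{B(0,1+\|h\|)}v\Big)^{3/2}
\lesssim t^{-3Q/4}(1+\|h\|)^{3Q/2}Mv(0)^{3/2}.
\]
Insert these two bounds in \eqref{bv}. All the integrals converge, which proves \eqref{grand}.

The maximal theorem in $L^{3p/2}(G)$ and Lemma \ref{vertical} now give $\|M_{(Q)}f\|_p\lesssim\|F^+\|_p\lesssim\|F\|_{H^p}$. By (C), there are atoms $a_j$ and $\lambda_j\in\HH$ such that $\sum|\lambda_j|^p\lesssim\|F\|_{H^p}^p$ and
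\begin{equation}\label{series}
f(\psi)=\sum_j\Big(\int\psi a_j\Big)\lambda_j\qquad(\psi\in C_c^\infty).
\end{equation}

\medskip\noindent\emph{Step 3: pairing with the kernel.}
Every atom satisfies
\[
\Big|\int\psi a\Big|\lesssim\max_{d(I)\le\alpha+1}\|Y^I\psi\|_\infty .
\]
Indeed, this follows from \eqref{pair} if its ball has radius at most $1$, and from $\|a\|_1\lesssim1$ otherwise. Since $\sum|\lambda_j|<\infty$, both sides of \eqref{series} are continuous on $\mathcal E$, and so they agree on $\mathcal E$.

Take $\psi=K((t,g),\cdot)$. The function $F(\varepsilon+\cdot,\cdot)$ is bounded and lies in $H^p(\U)$, so it lies in $H^2(\U)$, with boundary value $F_\varepsilon$. By (A), $\int\psi F_\varepsilon=F(\varepsilon+t,g)$. Letting $\varepsilon\to0$, we obtain
\[
F(t,g)=f(\psi)=\sum_j\PP a_j(t,g)\lambda_j .
\]
This is the required decomposition. \qed

\section{Singular values of $[b,\PP]$: proof of Theorem \ref{schatten}}

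We regard $L^2(G)$ as the real Hilbert space $L^2(G;\mathbb R^4)$, which only multiplies the multiplicities of the singular values $\mu_j$ by four. As usual, $[b,\PP]\in S^p$ means that the form $\langle bu,\PP f\rangle-\langle\PP u,bf\rangle$, for $u,f\in C_c^\infty$, is represented by an operator in $S^p$. Off the diagonal its kernel is $(b(g)-b(h))K(g,h)$. By approximation, this kernel represents the operator on bounded functions with bounded, separated supports. Put
\[
\beta(g,h)=|b(g)-b(h)|,\qquad d\nu=d(g,h)^{-2Q}\,dg\,dh .
\]
Steps 1--3 show that $\|[b,\PP]\|_{S^p}\approx\|\beta\|_{L^p(\nu)}$ for $2<p<\infty$, which contains part (1). Step 4 proves part (2).

\medskip\noindent\emph{Step 1: the upper bound.}
Suppose that $\beta\in L^p(\nu)$, and put
\[
W(g,r)=\int_{d(g,h)\le r}\frac{\beta(g,h)}{d(g,h)^{Q}}\,dh,\qquad
w(g,h)=\max\{W(g,d(g,h)),\,W(h,d(g,h))\}.
\]
H\"older's inequality gives
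\[
W(g,r)^p\lesssim r^{Q/2}\int_{d(g,h)\le r}\beta(g,h)^p\,d(g,h)^{-3Q/2}\,dh.
\]
Integrating against $r^{-Q-1}\,dr\,dg$ and using polar coordinates, we get $\|w\|_{L^p(\nu)}\lesssim\|\beta\|_{L^p(\nu)}$.

Let $X$ be the integral operator of any kernel bounded in modulus by $\beta d^{-Q}$. For $\lambda>0$ write $X=X'+X''$, by restricting the kernel to $\{w\le\lambda\}$ and to $\{w>\lambda\}$. Since $W(g,\cdot)$ is nondecreasing,
\[
\int_{\{h:\,w(g,h)\le\lambda\}}\beta(g,h)\,d(g,h)^{-Q}\,dh\le\lambda .
\]
By symmetry and Schur's test, $\|X'\|\le\lambda$. Also $\|X''\|_{S^2}^2\lesssim\int_{w>\lambda}\beta^2\,d\nu<\infty$. Hence $X$ is compact, and
\[
\#\{j:\mu_j(X)>2\lambda\}\lesssim\lambda^{-2}\int_{w>\lambda}\beta^2\,d\nu .
\]
Integrating against $\lambda^{p-1}d\lambda$ gives
\[
\|X\|_{S^p}^p\lesssim\int\beta^2w^{p-2}\,d\nu\lesssim\int\beta^p\,d\nu .
\]
By \eqref{reg}, this applies, up to a constant, to the kernel $(b(g)-b(h))K(g,h)$.

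The resulting operator is $[b,\PP]$. Indeed, $\beta\in L^p(\nu)$ implies $b\in L^p_{\rm loc}\subset L^2_{\rm loc}$, so the forms of $[b,\PP_t]$ converge to that of $[b,\PP]$ as $t\to0$. Their kernels converge pointwise and are dominated by $C\beta d^{-Q}$, which we have just shown to be the kernel of a bounded operator.

\medskip\noindent\emph{Step 2: oscillations.}
Suppose that $\mathcal C=[b,\PP]\in S^p$. Let $\mathcal B_j$ be the family of balls of radius $2^{j+1}$ centred at the points of a maximal $2^j$-separated set. To each $B\in\mathcal B_j$ attach a ball $B'$ of the same radius, with the centres at distance $R2^{j+1}$ and $R$ as in Lemma \ref{sign}. Each $\mathcal B_j$ has bounded overlap, and $d\approx2^j$ on $B\times B'$. So the sets $B\times B'$, taken over all $j$, have bounded overlap.

Put $\osc(B)=|B|^{-2}\iint_{B\times B}\beta$, and let $m$ be a median of $b$ on $B'$. For one choice of sign, the sets
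\[
E=B\cap\{\pm(b-m)\ge0\},\qquad E'=B'\cap\{\pm(b-m)\le0\}
\]
satisfy $\int_E|b-m|\ge\frac12\int_B|b-m|\ge\frac14|B|\osc(B)$ and $|E'|\ge\frac12|B|$. On $E\times E'$, the difference $b(g)-b(h)$ has one sign and modulus at least $|b(g)-m|$. Lemma \ref{sign} therefore gives
\[
\osc(B)\lesssim c_B(\mathcal C),\qquad\text{where}\quad c_B(X):=\frac1{|B|}\Big|\int_EX1_{E'}\Big| .
\]
Every bounded operator $X$ satisfies $c_B(X)\le\|X\|$. By the Cauchy--Schwarz inequality for its kernel and bounded overlap, it also satisfies $\sum_Bc_B(X)^2\lesssim\|X\|_{S^2}^2$. Splitting the singular value expansion of $\mathcal C$ at height $\lambda$, we find
\[
\#\{B:c_B(\mathcal C)>2\lambda\}\lesssim\lambda^{-2}\sum_{\mu_j(\mathcal C)>\lambda}\mu_j(\mathcal C)^2 .
\]
Integrating against $\lambda^{p-1}d\lambda$ gives
\begin{equation}\label{osc}
\sum_{j\in\mathbb Z}\eta_j^p\lesssim\|\mathcal C\|_{S^p}^p,\qquad\text{where}\quad\eta_j^p=\sum_{B\in\mathcal B_j}\osc(B)^p .
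\end{equation}

\medskip\noindent\emph{Step 3: the Besov norm.}
Put $o_j(g)=\osc(B(g,2^j))$. Each ball of radius $2^j$ lies in a member of $\mathcal B_j$, so $\|o_j\|_p\lesssim2^{jQ/p}\eta_j$. Let $\|h\|\le2^j$. Both $B(g,2^j)$ and $B(gh,2^j)$ lie in $B(g,2^{j+1})$. Telescoping the averages of $b$ over balls shrinking to $g$ and to $gh$ gives
\[
|b(gh)-b(g)|\lesssim\sum_{i\le j+1}\big(o_i(g)+o_i(gh)\big)\qquad\text{for almost every }g.
\]
Hence $\omega_j:=\sup_{\|h\|\le2^j}\|b(\cdot\,h)-b\|_p$ satisfies $2^{-jQ/p}\omega_j\lesssim\sum_{i\le j+1}2^{(i-j)Q/p}\eta_i$. By Young's inequality and \eqref{osc},
\begin{equation}\label{modulus}
\|b\|_{B^{Q/p}_{p,p}}^p\lesssim\sum_{j\in\mathbb Z}2^{-jQ}\omega_j^p\lesssim\|\mathcal C\|_{S^p}^p .
\end{equation}

\medskip\noindent\emph{Step 4: the range $p\le Q$.}
If $[b,\PP]\in S^p\subset S^Q$, then \eqref{modulus} with exponent $Q$ shows that $2^k\omega_{-k}\to0$ as $k\to\infty$. An element $h=(0,y)$ with $|y|\le1$ is the $2^k$-th power of $(0,2^{-k}y)$. Therefore
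\[
\|b(\cdot\,h)-b\|_Q\le2^k\omega_{-k}\longrightarrow0 .
\]
These elements generate $G$, so $b(\cdot\,h)=b$ almost everywhere for every $h\in G$. By Fubini's theorem, $b$ is constant almost everywhere. Conversely, a constant $b$ gives $[b,\PP]=0$. \qed

\end{document}
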